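\documentclass{amsart}

\def\AA{\mathbf{A}}
\def\CC{\mathbf{C}}
\def\PP{\mathbf{P}}
\def\ZZ{\mathbf{Z}}
\def\GL{\operatorname{GL}}
\def\Gr{\operatorname{Gr}}
\def\row{\operatorname{row}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Matroid invariance for matrix orbit closures]
{A short proof of matroid invariance for Chow classes of matrix orbit closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The group $\GL_r(\CC)\times(\CC^\times)^n$ acts on $r$-by-$n$
  matrices. Berget and Fink proved that the equivariant Chow class of
  an orbit closure is a function of the matroid of the orbit. We prove
  this, for matrices of every rank, by an induction on dimension whose
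  only step is to take the divisor of a ratio of two Pl\"ucker
  coordinates. The proof uses no $K$-theory, localization theorem,
  toric geometry or Schubert calculus. We also recover their splitting
  of the map to the equivariant Chow ring of the Grassmannian.
\end{abstract}

\maketitle

\section{Introduction}
The aim of this note is to give a short proof of a theorem of Berget
and Fink on matrix orbit closures. Let $T=(\CC^\times)^n$ be the torus
of invertible diagonal matrices, and let $G=\GL_r(\CC)\times T$ act on
the space $\AA^{r\times n}$ of complex $r$-by-$n$ matrices by
$(g,t)\cdot x=gxt^{-1}$. The closure $X_v$ of the orbit of a matrix
$v$ has a class $[X_v]_G\in A^*_G(\AA^{r\times n})$.
Theorem~\ref{thm:main} says that $[X_v]_G=[X_w]_G$ whenever $v$ and
$w$ have the same matroid. In rank $r$ this is
\cite[Theorem~4.3]{BF17}. Smaller ranks, for which a separate
reduction is indicated there, are covered here by the same argument.

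Our proof has two steps. The first is to lift classes linearly from a
Grassmannian to $\AA^{r\times n}$ by pulling back to a vector bundle
and pushing forward. This is a known device: it is a collapsing in the
sense of Kempf \cite{kempf}. Feh\'er and Rim\'anyi, following Damon
and B\'erczi--Szenes, use it over singular subvarieties of
Grassmannians \cite[\S\S4--5]{FR12}, and Berget and Fink use the very
same bundle in \cite[\S\S5--6]{BF22}.

The simplification lies in the second step. Two subspaces with the
same matroid differ by a rescaling of their Pl\"ucker coordinates.
This rescaling does not in general preserve the Grassmannian, but it
identifies the two torus orbit closures, and it identifies the
divisors on them of any ratio of Pl\"ucker coordinates. Equivariantly,
the class of such a divisor is a nonzero multiple of the class of the
variety. So the equality we want follows from the same equality in
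one dimension less.

We know of three earlier proofs. The original one \cite{BF17} combines
a degree bound of Feh\'er and Rim\'anyi \cite{FR07}, the formula of
Knutson, Miller and Yong for classes of matrix Schubert varieties
\cite{KMY}, and Speyer's theorem that the equivariant $K$-class of a
torus orbit closure in the Grassmannian is a matroid invariant
\cite[Proposition~12.5]{speyer}. Lee, Patel, Spink and Tseng
\cite{LPST} obtain a formula for the class by degenerating to
series-parallel matroids. Berget and Fink \cite{BF22} later proved the
stronger statement in $K$-theory, using rational singularities of
$X_v$ and, again, Speyer's theorem. None of these results is used
below.

The first step also yields the other main result of \cite{BF17}, which
we therefore include. Here $r\le n$, and $\pi$ sends a matrix of rank
$r$ to its row space in the Grassmannian $\Gr(r,n)$.
\begin{theorem*}[{\cite[Theorem~3.5]{BF17}}]
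  The restriction map $A^*_G(\AA^{r\times n})\to A^*_T(\Gr(r,n))$ has
  a $\ZZ[t_1,\dots,t_n]$-linear section that sends $[Y]_T$ to
  $[\overline{\pi^{-1}Y}]_G$ for every $T$-invariant subvariety $Y$.
  Its image is spanned by the classes of the matrix Schubert
  varieties.
\end{theorem*}

Section~\ref{sec:chow} lists the standard facts we use.
Section~\ref{sec:lift} constructs the lifting map
(Lemma~\ref{lem:lift}) and deduces the theorem just stated.
Section~\ref{sec:matroids} proves matroid invariance. It needs
Lemma~\ref{lem:lift} but nothing else from Section~\ref{sec:lift}.

\section{Equivariant Chow groups}\label{sec:chow}
Varieties are complex, reduced and irreducible, and subvarieties are
closed. Let $H$ be $G$ or $T$, acting on a smooth variety $X$. In each
degree, $A^*_H(X)$ is the ordinary Chow group of $X\times_H U$, where
$U$ is a suitable open subset of a representation on which $H$ acts
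freely \cite{EG}. An invariant subvariety $Y$ has the class
$[Y]_H=[Y\times_H U]$. We identify a character of $T$ with the first
Chern class of the corresponding one-dimensional representation, so
that $A^*_T(\mathrm{pt})=\ZZ[t]:=\ZZ[t_1,\dots,t_n]$. We use three
basic facts.

\begin{enumerate}
\item[(A)] \emph{Functoriality} \cite[\S2]{EG}. Pullback along a flat
  equivariant map $p$ and pushforward along a proper equivariant map
  $q$ are $\ZZ[t]$-linear. One has $p^*[Y]_H=[p^{-1}Y]_H$, and
  $q_*[Y]_H=[q(Y)]_H$ if $Y\to q(Y)$ is birational. If $G$ acts on $X$
  through $T$, there is a $\ZZ[t]$-linear map $A^*_T(X)\to A^*_G(X)$
  taking $[Y]_T$ to $[Y]_G$. It is the flat pullback along a
  projection $(U'/\GL_r)\times(X\times_T U)\to X\times_T U$.

\item[(B)] \emph{Divisors} \cite[\S2.1]{brion}. Let $f$ be a nonzero
  rational function on a $T$-invariant subvariety $Y$, with divisor
  $\sum_i m_iZ_i$. Suppose that $f$ has weight $\chi$, meaning that
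  $f(t\cdot y)=\chi(t)f(y)$. Then each $Z_i$ is $T$-invariant, and
  \[
    \chi\cdot[Y]_T=\sum_i m_i[Z_i]_T .
  \]
  Indeed, the connected group $T$ permutes the $Z_i$, so it preserves
  each one. The formula is the definition of the first Chern class,
  because $f$ defines a rational section of the line bundle on
  $Y\times_T U$ attached to $\chi$. Normality of $Y$ is not required
  \cite[\S\S1.2, 2.5]{fulton}.

\item[(C)] \emph{The ring of the matrix space} \cite[\S3.2]{EG}. We
  have $A^*_G(\AA^{r\times n})=\ZZ[t][u_1,\dots,u_r]^{S_r}$, where the
  $u_i$ are the Chern roots of the standard representation $\CC^r$ of
  $\GL_r(\CC)$. In particular, this ring is a domain.
\end{enumerate}

\section{Lifting classes from the Grassmannian}\label{sec:lift}
\subsection{The lifting map}
Fix $k$ with $0\le k\le\min(r,n)$, and write $\row(x)\subset\CC^n$ for
the row space of a matrix $x$. The torus acts on $\Gr(k,n)$ by
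$t\cdot L=Lt^{-1}$, and $G$ acts through $T$. For a subvariety
$Y\subset\Gr(k,n)$ put
\[
  \widehat Y=\overline{\{x\in\AA^{r\times n}:\row(x)\in Y\}}.
\]

\begin{lemma}\label{lem:lift}
  There is a $\ZZ[t]$-linear map
  $\sigma_k:A^*_T(\Gr(k,n))\to A^*_G(\AA^{r\times n})$ such that
  $\sigma_k[Y]_T=[\widehat Y]_G$ for every $T$-invariant subvariety
  $Y$. Moreover, if $Y^\circ\subset Y$ is open and nonempty, then
  $\{x:\row(x)\in Y^\circ\}$ is dense in $\widehat Y$.
\end{lemma}
\begin{proof}
  Consider the closed $G$-invariant subvariety
  \[
    E=\{(x,L)\in\AA^{r\times n}\times\Gr(k,n):\row(x)\subset L\}.
  \]
  The projection $p:E\to\Gr(k,n)$ is a vector bundle with fiber
  $L^{\oplus r}$ over $L$, and the projection
  $q:E\to\AA^{r\times n}$ is proper. Let $\sigma_k$ be the map
  $A^*_T(\Gr(k,n))\to A^*_G(\Gr(k,n))$ followed by $q_*p^*$.

  In the variety $p^{-1}Y$, the pairs $(x,L)$ with $L\in Y^\circ$ and
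  $x$ of rank $k$ form an open subset, which is nonempty because
  $k\le r$. On it $L=\row(x)$, so $q$ maps it isomorphically onto
  $\{x:\row(x)\in Y^\circ\}$. Hence $q$ maps $p^{-1}Y$ birationally
  onto the closure of that set. This closure is therefore independent
  of $Y^\circ$, and so equals $\widehat Y$. Now apply~(A).
\end{proof}

\subsection{The splitting}
In this subsection $k=r\le n$. The map $\pi:x\mapsto\row(x)$ makes the
set $\AA^{\rm fr}$ of rank $r$ matrices a principal
$\GL_r(\CC)$-bundle over $\Gr(r,n)$. Restriction to this open set
gives a $\ZZ[t]$-linear map
\[
  \rho:A^*_G(\AA^{r\times n})\to A^*_G(\AA^{\rm fr})\cong A^*_T(\Gr(r,n)),
\]
under which $[\widehat Y]_G\mapsto[\pi^{-1}Y]_G\mapsto[Y]_T$. Recall
that the Schubert varieties $\Omega_\lambda$ are indexed by the
$\binom nr$ partitions with at most $r$ parts and $\lambda_1\le n-r$,
and that their classes are a $\ZZ[t]$-basis of $A^*_T(\Gr(r,n))$
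\cite[\S3.2]{brion}. The \textbf{matrix Schubert varieties} are the
varieties $X_\lambda=\widehat{\Omega_\lambda}$.

\begin{theorem}\label{thm:split}
  The map $s=\sigma_r$ is a section of $\rho$. For every $T$-invariant
  subvariety $Y\subset\Gr(r,n)$:
  \begin{enumerate}
  \item[(i)] $s[Y]_T=[\overline{\pi^{-1}Y}]_G$;
  \item[(ii)] $s[Y]_T$ lies in the $\ZZ[t]$-span of the classes
    $[X_\lambda]_G$.
  \end{enumerate}
  The span in \textup{(ii)} equals that of the Schur polynomials
  $s_\lambda(u)$ with $\lambda_1\le n-r$.
\end{theorem}
\begin{proof}
  Part (i) is Lemma~\ref{lem:lift}. In particular
  $s[\Omega_\lambda]_T=[X_\lambda]_G$, and $\rho$ sends this class
  back to $[\Omega_\lambda]_T$. As the Schubert classes are a basis,
  $\rho s$ is the identity and (ii) holds.

  For the last sentence, let $W$ be the span of these Schur
  polynomials. It is free of rank $\binom nr$. Since Schur polynomials
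  are unitriangular in monomial symmetric polynomials for the
  dominance order, $W$ consists of all elements of
  $\ZZ[t][u]^{S_r}$ of degree at most $n-r$ in each $u_i$. Let
  $\mathcal Q$ be the bundle on $\Gr(r,n)$ with fiber $\CC^n/L$. Then
  $E$ is the kernel of the surjection from the trivial bundle
  $\AA^{r\times n}=\CC^r\otimes\CC^n$ onto $\CC^r\otimes\mathcal Q$,
  so its class in $\AA^{r\times n}\times\Gr(r,n)$ is the top Chern
  class of $\CC^r\otimes\mathcal Q$. The projection formula gives
  \[
    s(\alpha)=\int_{\Gr(r,n)}\alpha\cdot\prod_{i=1}^r
    \bigl(u_i^{n-r}+c_1(\mathcal Q)u_i^{n-r-1}+\dots+c_{n-r}(\mathcal Q)\bigr),
  \]
  where the pushforward $\int:A^*_T(\Gr(r,n))\to\ZZ[t]$ is applied to
  the coefficient of each monomial in $u$. Thus
  $\operatorname{im}s\subset W$, and so
  $W=\operatorname{im}s\oplus(W\cap\ker\rho)$. The first summand has
  rank $\binom nr$. The second is then torsion-free of rank zero, so
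  it vanishes.
\end{proof}

\section{Orbit closures with the same matroid}\label{sec:matroids}
\subsection{Matroids and Pl\"ucker coordinates}
Embed $\Gr(k,n)$ in $\PP=\PP(\bigwedge^k\CC^n)$, with Pl\"ucker
coordinates $\Delta_B$ indexed by the $k$-subsets $B$ of
$\{1,\dots,n\}$. An element $t\in T$ acts on $\PP$ by multiplying the
coordinate $\Delta_B$ by $\prod_{j\in B}t_j^{-1}$. Hence
$\Delta_B/\Delta_C$ has weight $t_C-t_B$, where
$t_B=\sum_{j\in B}t_j\in\ZZ[t]$. A \textbf{rescaling} is an
automorphism $d$ of $\PP$ that multiplies each $\Delta_B$ by a nonzero
constant $d_B$. Every rescaling commutes with $T$.

The \textbf{matroid} of a matrix $v$ is the collection of index sets
of linearly independent columns of $v$. It determines the rank $k$ of
$v$. A $k$-subset $B$ belongs to it if and only if
$\Delta_B(\row(v))\ne0$, because the linear relations among the
columns depend only on the row space.

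\subsection{Proof of matroid invariance}
\begin{proposition}\label{prop:rescale}
  Let $Y\subset\Gr(k,n)$ be a $T$-invariant subvariety, and let $d$ be
  a rescaling such that $dY\subset\Gr(k,n)$. Then
  $[\widehat Y]_G=[\widehat{dY}]_G$.
\end{proposition}
\begin{proof}
  We use induction on $\dim Y$. If all but one of the Pl\"ucker
  coordinates vanish on $Y$, then $Y$ is a coordinate point of $\PP$
  and $dY=Y$.

  Otherwise, choose $B\ne C$ such that neither $\Delta_B$ nor
  $\Delta_C$ vanishes identically on $Y$, and put
  $f=\Delta_B/\Delta_C$. Its weight $t_C-t_B$ is nonzero, so
  $\dim Y>0$. Let $\sum_i m_iZ_i$ be the divisor of $f$ on $Y$. Since
  $d:Y\to dY$ is an isomorphism and $f\circ d=(d_B/d_C)f$, the divisor
  of $f$ on $dY$ is $\sum_i m_i\,dZ_i$. Applying $\sigma_k$ to the
  relation (B) for $Y$ and for $dY$, we get
  \begin{equation}\label{eq:rec}
    (t_C-t_B)[\widehat Y]_G=\sum_i m_i[\widehat{Z_i}]_G,
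    \qquad
    (t_C-t_B)[\widehat{dY}]_G=\sum_i m_i[\widehat{dZ_i}]_G .
  \end{equation}
  Each $Z_i$ is $T$-invariant of smaller dimension, and
  $dZ_i\subset dY\subset\Gr(k,n)$. So the two sums agree by induction,
  and by (C) we may cancel $t_C-t_B$.
\end{proof}

\begin{theorem}\label{thm:main}
  If $v,w\in\AA^{r\times n}$ have the same matroid, then
  $[X_v]_G=[X_w]_G$.
\end{theorem}
\begin{proof}
  Let $k$ be the common rank, and let $Y_v,Y_w\subset\Gr(k,n)$ be the
  closures of the $T$-orbits of $\row(v)$ and $\row(w)$. Two matrices
  have the same row space exactly when they lie in one
  $\GL_r(\CC)$-orbit, so $G\cdot v=\{x:\row(x)\in T\cdot\row(v)\}$.
  An orbit is open in its closure, so Lemma~\ref{lem:lift} gives
  $X_v=\widehat{Y_v}$. Likewise $X_w=\widehat{Y_w}$.

  The same Pl\"ucker coordinates vanish at $\row(v)$ and at $\row(w)$,
  so some rescaling $d$ takes the first point to the second. As $d$
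  commutes with $T$, we have $dY_v=Y_w$, and
  Proposition~\ref{prop:rescale} applies.
\end{proof}

\begin{example}
  The relation \eqref{eq:rec} also computes classes. Take $k=1$, $n=2$
  and $Y=\PP^1$, so that $\widehat Y$ consists of the $r$-by-$2$
  matrices of rank at most one. The zero and the pole of
  $\Delta_1/\Delta_2$ lift to the linear spaces where the first,
  respectively the second, column vanishes. Hence
  \[
    (t_2-t_1)[\widehat Y]_G=\prod_{i=1}^r(u_i-t_1)-\prod_{i=1}^r(u_i-t_2).
  \]
  For $r=2$ this gives $[\widehat Y]_G=u_1+u_2-t_1-t_2$, the weight of
  the determinant.
\end{example}

\subsection{Comparison to the proofs by localization}
The shortest proof of Theorem~\ref{thm:main} that we can assemble from
the literature reads the collapsing argument of \cite[\S6]{BF22} in
Chow groups, where rational singularities are not needed, and then
quotes matroid invariance on the Grassmannian. That invariance is
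proved by localization \cite{speyer}, \cite[\S\S2--3]{FS}, which is
also the argument cited in recent work \cite[\S1.1]{LS}. One shows
that a class is determined by its restrictions to the fixed points,
computes each restriction from the Hilbert series of an affine chart
of the orbit closure, and identifies that chart as a toric variety
depending only on the matroid. The description through tautological
bundles on the permutohedral variety \cite{BEST} also relies on fixed
point data.

Proposition~\ref{prop:rescale} replaces all three of these steps.
Taking $r=k$ and applying $\rho$, it gives $[Y]_T=[dY]_T$, which
contains the Chow-theoretic form of Speyer's theorem. Its ingredients
are old. That $Y_v$ and $Y_w$ differ by a rescaling is part of their
usual description as toric varieties \cite[\S3]{FS}. Lowering the
dimension by means of (B) is how Brion proves the localization theorem
\cite[\S2.3]{brion}. What we have not seen elsewhere is running that
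induction on the two varieties at once, so that no local class has to
be defined or computed. We do not reprove the $K$-theoretic results of
\cite{speyer,BF22} or the closed formulas of \cite[\S5]{BF17} and
\cite{LPST}.

\end{document}
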